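\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tc}{\mathcal{T}^c(S)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PML}{\mathbb{P}\mathcal{ML}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\title{The boundary of the space of convex projective surfaces is not a polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$, and let $\Tc$ be the space of marked convex projective structures on $S$. Alessandrini \cite{Al08} compactified this space, and its analogues in higher dimension, by adding the projective limits of the Hilbert length spectra. In this paper we prove that \emph{the resulting boundary $B$ is not homeomorphic to a polyhedron}. More precisely, $B$ contains Thurston's sphere of projective measured laminations, and \emph{no point of this sphere has a triangulable neighborhood in $B$} (theorem \ref{thm:main}). So $B$ has no piecewise linear structure at all, even one that ignores the length functions and the mapping class group.

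Thurston's boundary of Teichm\"uller space is a piecewise linear sphere, and its points are determined by the lengths of finitely many curves \cite{FLP}. Morgan and Shalen \cite{MS} recovered it from the logarithms of the trace functions. Their method was carried to convex projective structures by Kim \cite{Ki} and Alessandrini, and to reductive groups by Parreau \cite{Pa}. In Alessandrini's construction the boundary is an inverse limit of polyhedra, indexed by finite families of functions. If one finite family is \emph{injective}, meaning that it already separates the boundary points, then the boundary is piecewise linear. He showed that Thurston's structure arises in this way, and left undecided whether the same happens for convex projective structures. Our theorem says that it does not. We also prove that Parreau's finer compactification of $\Tc$, which records all the eigenvalues, has no injective family either (theorem \ref{thm:weyl}).

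The obstruction comes from projective duality. The Hilbert length spectrum determines a structure only up to duality \cite{CD}. At infinity a surface can break along a separating curve, and then each side can be dualized separately without changing the lengths. This glues two sheets of $B$ together along a set of codimension three. There are infinitely many separating curves, while a polyhedron has locally only finitely many singular strata. The difficulty is to show that the branch loci of different curves cannot be parts of one stratum, since no global description of $B$ is available. We get around this with dimension estimates.

After some background in section \ref{sec:boundary}, we study the limits of rays of cubic differentials. They were computed by Loftin, Tamburelli and Wolf \cite{LTW} and by Reid \cite{Re23}, and the associated currents appear in \cite{Re25} and \cite{PS}. Reid \cite{Re25} proved that the limit of the spectral radii determines the differential. We need the same conclusion, up to sign, from the Hilbert lengths alone, and we prove it by adapting his description of the points of a surface by sets of leaves. It gives a manifold of full dimension inside $B$. See section \ref{sec:cubic}.

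In section \ref{sec:degenerate} we bound the dimension of the frontier of this manifold. The tools are the positivity theorem of Fock and Goncharov \cite{FG} and a simple case of the decomposition of currents of Burger, Iozzi, Parreau and Pozzetti \cite{BIPP}. In section \ref{sec:branching} we construct the branch loci. They consist of mixed structures, analogous to those of \cite{DLR}, \cite{OT} and \cite{BIPP2}.

The two theorems are proved in section \ref{sec:main}. The second has precedents for outer space \cite{SV} and for flat metrics \cite{DLR}, where finitely many lengths are also insufficient. Our arguments are special to surfaces. They do not decide whether injective families exist in dimension at least three, and they do not determine the homeomorphism type of Parreau's boundary.

\section{The boundary and geodesic currents}\label{sec:boundary}

Throughout, $\Gamma=\pi_1(S)$ and
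$$N=16g-17.$$
We fix a hyperbolic metric on $S$. Simple closed curves are essential, and are taken up to isotopy.

\subsection{Length functions}

The space $\Tc$ is a semi-algebraic set of dimension $N+1$ \cite{Go,Al08}. If $\rho\in\Tc$ and $\gamma\in\Gamma$, the matrix $\rho(\gamma)\in SL_3(\R)$ has eigenvalues $\lambda_1\geq\lambda_2\geq\lambda_3>0$, and the \textbf{Hilbert length} of $\gamma$ is $\ell_\gamma(\rho)=\log(\lambda_1/\lambda_3)$. Let $\G$ be the family of the functions $\lambda_1/\lambda_3$, indexed by $\Gamma$. The boundary $B=\partial_\G\Tc$ of \cite{Al08} is the compact space of rays in $\R^\Gamma$ spanned by the non-zero limits
$$\lim_k\ \big(\ell_\gamma(\rho_k)/D_k\big)_{\gamma\in\Gamma},\qquad D_k\to\infty .$$
The hyperbolic structures contribute Thurston's sphere $\PML(S)\subset B$.

The space $B$ is the inverse limit of the boundaries $\partial_\F\Tc$, where $\F$ runs over the finite proper subfamilies of $\G$. By \cite{Al13}, each $\partial_\F\Tc$ is a compact polyhedron of dimension at most $N$. The family $\F$ is \textbf{injective} if the projection from the cone over $B$ to $\R^\F$ is injective.

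\subsection{Dimension}

All our spaces are separable and metrizable. We use the following facts, see \cite{En}.
\begin{itemize}
\item[(D1)] A subset of a countable union of compact sets of dimension at most $d$ has dimension at most $d$. So does the inverse limit of a sequence of spaces of dimension at most $d$. The dimension of a product is at most the sum of the dimensions.
\item[(D2)] (Mazurkiewicz) If $A\subset\R^d$ has dimension at most $d-2$, then $\R^d\setminus A$ is dense, and any two of its points lie in a compact connected subset of $\R^d\setminus A$.
\item[(D3)] (Sierpi\'nski) If a compact connected space is a countable union of pairwise disjoint closed sets, then only one of them is non-empty.
\end{itemize}
In particular $\dim B\leq N$.

\subsection{Currents}

A \textbf{current} is a $\Gamma$-invariant Radon measure on the space of unoriented geodesics of $\widetilde S$. Closed curves and measured laminations are currents, and the intersection number extends to a continuous bilinear form $i$ \cite{Bo}. For $\gamma\in\Gamma$, the number $i(x,\gamma)$ is the $x$-measure of the geodesics crossing a fundamental segment of the axis of $\gamma$.

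If $\alpha$ is a filling curve, the set of currents with $i(x,\alpha)\leq 1$ is compact \cite{Bo}. A current is determined by its length function $i(x,\cdot)$ \cite{Ot}. Hence pointwise convergence of length functions is the same as convergence of currents. We also recall that the geodesics with a given endpoint form a null set, except possibly for an atom on the axis of an element of $\Gamma$ \cite[sec.~8.2]{Ma}.

The Hilbert length spectrum of every $\rho\in\Tc$ is the length function of a current \cite{MZ}. We may therefore regard $B$ as a compact set of currents, normalized by $i(x,\alpha)=1$ for a fixed filling curve $\alpha$. We define the closed subset of \textbf{degenerate points}
$$Z=\{x\in B \ |\ i(x,\lambda)=0 \text{ for some measured lamination }\lambda\neq 0\}.$$

\section{Cubic differentials}\label{sec:cubic}

In this section we embed a manifold of dimension $N$ as a closed subset of $B\setminus Z$.

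\subsection{Hexagonal lengths}

Let $\Q$ be the bundle of non-zero holomorphic cubic differentials over the Teichm\"uller space of $S$. The quotient $\Q/\R^*$ is a manifold of dimension $N$. Put $\omega=e^{2\pi i/3}$. Away from its zeros, $q\in\Q$ has three local cube roots $\phi_j=\omega^j\phi_0$, whose sum is zero. The formula
$$\|v\|_q=\sum_{j=0}^2|\IM\phi_j(v)|$$
defines a norm whose unit ball is a regular hexagon for the flat metric $|q|^{2/3}$. Let $d_q$ be the induced distance on $\widetilde S$, and let $\ell_q(\gamma)$ be the least length of a loop in the class $\gamma$. The norms vary continuously with $q$ and degenerate only at the zeros, whose small neighborhoods have small diameter. Thus $\ell_q(\gamma)$ is continuous in $q$.

A \textbf{leaf} of $q$ is an oriented bi-infinite trajectory in $\widetilde S$ that avoids the zeros, and along which one cube root is real and positive. Three leaves pass through almost every point. Leaves are geodesics of the flat metric, which is CAT(0). They are quasi-geodesics of the hyperbolic metric, with constants that are locally uniform in $q$. A line cannot be a leaf with both orientations. The leaves of $-q$ are the leaves of $q$ reversed.

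\begin{lemma}\label{lem:leaves}
\begin{enumerate}
\item Two distinct leaves meet if and only if their endpoints are linked, and then they cross once. Two leaves with the same endpoints bound a flat strip and have the same orientation.
\item Three pairwise crossing leaves are concurrent, or bound a Euclidean equilateral triangle containing no zero. Their initial and terminal points alternate on the circle at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
In a CAT(0) space, distinct rays from one point are not asymptotic, and lines at bounded distance bound a flat strip. This gives the first part. The angles of a triangle bounded by leaves are $\pi/3$ or $2\pi/3$. By Gauss--Bonnet their sum is at most $\pi$, with equality only if the triangle contains no zero. So the triangle is Euclidean and equilateral, and the three leaves have directions $1,\omega,\omega^2$ in a flat chart. The same holds for concurrent leaves. The six outgoing rays do not cross each other, so their initial and terminal points alternate.
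\end{proof}

The transverse measures $|\IM\phi_j|$ define a $\Gamma$-invariant measure $m_q$ on the set of leaves. The length of a path is the integral of the number of its crossings with the leaves. A flat geodesic crosses almost every leaf at most once. Hence flat geodesics minimize length, and $d_q(p,p_1)$ is the measure of the leaves separating $p$ from $p_1$. The image of $m_q$ in the space of unoriented geodesics is a current $L_q$ with
$$i(L_q,\gamma)=\ell_q(\gamma),$$
compare \cite{Re25,PS}. Pairs of crossing leaves are parametrized by their crossing points, so $i(L_q,L_q)$ is a fixed positive multiple of the area of $q$.

By \cite{La,Lo}, each $q\in\Q$ corresponds to a point $\rho_q\in\Tc$. For $z\in\C$, let $\mathbf v(z)\in\R^3$ be the triple $(-\RE(\omega^jz))_j$ arranged in decreasing order.

\begin{theorem}[Loftin--Tamburelli--Wolf \cite{LTW}]\label{thm:LTW}
Suppose that a flat geodesic in the class $\gamma$ is a concatenation of straight segments with periods $z_1,\dots,z_r$, computed with any cube root. Then the eigenvalues of $\rho_{sq}(\gamma)$ satisfy
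$$\lim_{s\to\infty}s^{-1/3}(\log\lambda_1,\log\lambda_2,\log\lambda_3)=2^{2/3}\sum_k\mathbf v(z_k).$$
\end{theorem}

The first entry of $\mathbf v(z)$ minus the last is $\frac{\sqrt3}{2}\sum_j|\IM(\omega^jz)|$. So the projective class of $L_q$ belongs to $B$, and we have a continuous map
$$\Psi:\Q/\R^*\longrightarrow B,\qquad \Psi(q)=[L_q].$$

\subsection{Rigidity}

\begin{proposition}\label{prop:rigidity}
If $L_q=L_{q'}$, then $q'=\pm q$. In particular $\Psi$ is injective.
\end{proposition}

\begin{proof}
Almost every leaf of $q$ has the same pair of endpoints as a leaf of $q'$. We first compare the orientations of these leaves. A pairwise crossing triple of geodesics has exactly two alternating orientations, and they are opposite. By lemma \ref{lem:leaves}, on such a triple the orientations given by $q$ and $q'$ all agree or all disagree. Any two crossing leaves are both crossed by a set of leaves of positive measure. It follows that agreement is the same for almost all leaves through a small flat disk. The complement of the zeros is connected. So, after possibly replacing $q'$ by $-q'$, the orientations agree almost everywhere.

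An atom of the current corresponds, for both differentials, to a flat strip whose width is the mass of the atom. We match the leaves of the two strips by their distance from the left side. This gives an equivariant measure-preserving bijection $l\mapsto l'$ between invariant sets of leaves of full measure. It preserves crossing, and the relative position of disjoint leaves. From now on we use only these leaves, and write $m$ for the measure.

Put $u_p(l)=1$ if the point $p$ is strictly to the left of $l$, and $u_p(l)=0$ otherwise. Define $u'_{p'}(l)$ in the same way from $l'$. Counting crossings with signs,
$$\int(u_{p_1}-u_p)\,dm=\int_p^{p_1}\sum_j\IM\phi_j=0,$$
and likewise for $q'$. Since leaves are uniform quasi-geodesics, $u_p$ and $u'_{p'}$ agree outside a set of finite measure. Therefore
$$H=\int(u_p-u'_{p'})\,dm$$
is defined, and does not depend on $p$ or $p'$.

Let $l_1,l_2$ cross at $p$, and let $p'=l_1'\cap l_2'$. If $l$ is disjoint from $l_1$ or from $l_2$, then $u_p(l)=u'_{p'}(l)$. The leaves crossing both $l_1$ and $l_2$ are pairwise disjoint, by lemma \ref{lem:leaves}. They are totally ordered from right to left, and the order is the same for $q$ and $q'$. Both $\{u_p=1\}$ and $\{u'_{p'}=1\}$ are initial segments of this order. Hence $u_p-u'_{p'}$ has constant sign.

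Suppose that $H>0$. Then the leaves that cross $l_1$ and $l_2$ and have $p$ on their left have measure at least $H$. They cut equilateral triangles off one sector of angle $\pi/3$ at $p$. So this sector contains a triangle with vertex $p$, of height at least $H/2$, without zeros. Letting the pair $l_1,l_2$ vary, we get this conclusion for three alternate sectors at almost every point $p$. But there is an open set of points $p$, arbitrarily close to a zero of $q$, that see this zero inside one of those three sectors. This is a contradiction. The case $H<0$ is excluded in the same way, using the other three sectors.

Thus $H=0$, and $u_p=u'_{p'}$ almost everywhere. Since $d_q(p,p_1)=\int|u_p-u_{p_1}|\,dm$, the assignment $p\mapsto p'$ is a well defined isometric map on a dense set. It extends to an equivariant isometric embedding, which descends to a homeomorphism $f$ of $S$ homotopic to the identity. Outside a finite set, $f$ is locally an isometry between open subsets of the normed plane, so it is affine \cite{Man}. Its linear part preserves the orientation and the hexagon, so it is a rotation by a multiple of $\pi/3$. Hence $f$ is holomorphic and $f^*q'=\pm q$.
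\end{proof}

\subsection{The flat part of the boundary}

Let $U\subset B$ be the image of $\Psi$.

\begin{proposition}\label{prop:flat}
The set $U$ is a topological manifold of dimension $N$, and $U=\overline U\setminus Z$.
\end{proposition}

\begin{proof}
The function $\ell_q$ is bounded below by a positive multiple of the hyperbolic length $\operatorname{len}$. So $i(L_q,\lambda)>0$ for every measured lamination $\lambda\neq 0$, and $U\cap Z=\emptyset$. By proposition \ref{prop:rigidity}, it is enough to show that $\Psi$ is proper as a map to $B\setminus Z$.

Suppose that $L_{q_k}\to x\notin Z$, and let $J_k$ be the complex structure of $q_k$. By compactness of $\PML(S)$, there is $\delta>0$ such that $\ell_{q_k}(c)\geq\delta\operatorname{len}(c)$ for all large $k$ and all simple closed curves $c$. The areas of the $q_k$ are bounded, because $i(L_{q_k},L_{q_k})$ converges. Using the flat metric as a competitor, we get $\operatorname{Ext}_{J_k}(c)\geq\delta'\operatorname{len}(c)^2$ for the extremal lengths, with $\delta'>0$. For a fixed complex structure $J$ we have $\operatorname{Ext}_{J}(c)\leq K\operatorname{len}(c)^2$. By Kerckhoff's formula \cite{Ke},
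$$d_{\mathrm{Teich}}(J,J_k)=\tfrac12\log\sup_c\frac{\operatorname{Ext}_J(c)}{\operatorname{Ext}_{J_k}(c)}$$
is bounded. As the areas are bounded, a subsequence of $(q_k)$ converges. The limit is non-zero because the lengths are bounded below.
\end{proof}

\section{Degenerate boundary points}\label{sec:degenerate}

For a set $C$ of distinct disjoint simple closed geodesics, put
$$Z_C=\{x\in B\ |\ i(x,c)=0 \text{ for all } c\in C\}.$$
We write $Z_c$ when $C=\{c\}$. We will see that each curve of $C$ lowers our bound for the dimension by three.

\subsection{Cutting along a multicurve}

For every $c\in C$, choose a closed curve $d_c$ that crosses $c$ and no other curve of $C$.

\begin{lemma}\label{lem:determined}
A point $x\in Z_C$ is determined by the numbers $i(x,d_c)$, together with the restrictions of $i(x,\cdot)$ to the groups $\pi_1(F)$, where $F$ runs over the components of $S\setminus C$.
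\end{lemma}

\begin{proof}
Almost every geodesic is a lift of a curve of $C$ or is disjoint from all such lifts. Let $w_c$ be the mass of one lift of $c$. Let $k,k'$ be distinct boundary lines of a lift $\widetilde F$ of $F$. Denote by $\mu(k,k')$ the measure of the geodesics that separate $k$ from $k'$ and share no endpoint with them. If the geodesic $\gamma$ crosses $C$, then
\begin{equation}\label{eq:arcs}
i(x,\gamma)=\sum_{c\in C}w_c\,i(c,\gamma)+\sum\mu(k,k').
\end{equation}
The last sum has one term for each arc of $\gamma\setminus C$, with $k,k'$ the lines joined by a lift of the arc.

Let $a,b\in\pi_1(F)$ generate the stabilizers of $k,k'$. Following the method of \cite{Ot}, we claim that
$$2\mu(k,k')=\lim_{n\to\infty}i(x,a^nb^n).$$
The class $a^nb^n$ is represented by a loop made of two copies of the common perpendicular of $k,k'$ and two paths in $C$. Hence $i(x,a^nb^n)\leq 2\mu(k,k')$. Conversely, let $K$ be a compact set of geodesics counted by $\mu(k,k')$. The axes of $a^nb^n$ and of $b^na^n$ converge to geodesics joining an endpoint of $k$ to an endpoint of $k'$. So, for large $n$, all geodesics of $K$ and of $a^nK$ cross the axis of $a^nb^n$. They do so in two disjoint parts of one fundamental segment. Hence $i(x,a^nb^n)\geq 2x(K)$, and the claim follows.

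The restrictions thus determine every $\mu(k,k')$. Formula (\ref{eq:arcs}) for $d_c$ then determines $w_c$, and the same formula gives all the remaining lengths.
\end{proof}

Let $\mathcal L(F)\subset\R^{\pi_1(F)}$ be the set of restrictions of the points of $Z_C$. Let $b(F)$ be the number of boundary components of $F$. A curve of $C$ counts twice if $F$ lies on both of its sides.

\begin{lemma}\label{lem:FG}
$\dim\mathcal L(F)\leq 8|\chi(F)|-2b(F)$.
\end{lemma}

\begin{proof}
We use the coordinates of \cite{FG} for an ideal triangulation of $F$. The restriction of $\rho\in\Tc$ to $\pi_1(F)$ has $8|\chi(F)|$ positive coordinates. Let $X$ be the vector of their logarithms. Every trace is a Laurent polynomial with positive coefficients in the cube roots of the coordinates. The logarithms of the eigenvalue ratios at the boundary components are $2b(F)$ independent linear forms in $X$. Let $V$ be their common kernel.

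Since $\lambda_1\leq\operatorname{tr}\leq 3\lambda_1$, the length $\ell_\gamma$ differs by a bounded amount from $\log\operatorname{tr}\rho(\gamma)+\log\operatorname{tr}\rho(\gamma^{-1})$. So $\ell_\gamma=\Phi_\gamma(X)+O(1)$, where $\Phi_\gamma$ is homogeneous and piecewise linear, and the error is bounded in terms of $\gamma$ only.

Suppose that $\ell(\rho_k)/D_k$ converges to a point of $Z_C$. The boundary forms are bounded in absolute value by the lengths of the curves of $C$. Hence the distance from $X(\rho_k)/D_k$ to $V$ tends to zero. For a finite set $A\subset\pi_1(F)$, the projection of $\mathcal L(F)$ to $\R^A$ is therefore contained in the image of $V$ under $(\Phi_\gamma)_{\gamma\in A}$. This image is a closed polyhedral set of dimension at most $\dim V$. Apply (D1) to the inverse limit over $A$.
\end{proof}

By lemma \ref{lem:determined} and compactness, $Z_C$ embeds in $\R^C\times\prod_F\mathcal L(F)$. Since $\sum|\chi(F)|=2g-2$ and $\sum b(F)=2|C|$, we obtain
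\begin{equation}\label{eq:dim}
\dim Z_C\leq N+1-3|C|.
\end{equation}

\subsection{The exceptional set}

\begin{proposition}\label{prop:exceptional}
There is a countable union of compact sets $E\subset B$, with $\dim E\leq N-5$, such that every point of $Z\setminus E$ lies in $Z_c$ for exactly one simple closed curve $c$. Moreover $\dim Z\leq N-2$.
\end{proposition}

\begin{proof}
Let $E$ be the union of the following sets.
\begin{enumerate}
\item The sets $Z_C$ with $|C|=2$. They have dimension at most $N-5$, by (\ref{eq:dim}).
\item The sphere $\PML(S)$, of dimension $6g-7\leq N-5$.
\item For each separating curve $c$ and each side $F$ of $c$, the set of $x\in Z_c$ whose restriction to $\pi_1(F)$ is the length function of a measured lamination in $F$.
\end{enumerate}
In the third case, let $h\geq 1$ be the genus of $F$. The measured laminations of $F$ form a cell of dimension $6h-4$, and they are determined by their length functions. In the embedding of $Z_c$ they replace a factor for which we used the bound $16h-10$. So this set is a countable union of compact sets of dimension at most $N-2-(10h-6)\leq N-6$. By (D1), $\dim E\leq N-5$.

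Suppose that $x\in Z_c\cap Z_{c'}$ with $c\neq c'$. If the curves are disjoint, then $x\in E$. Otherwise, take an arc of $c'$ that meets $c$ only at its endpoints. A regular neighborhood of the union of $c$ and this arc has an essential boundary component $c''\neq c$. The curve $c''$ is disjoint from $c$ and is homotopic into $c\cup c'$. Hence $i(x,c'')=0$, and again $x\in E$.

Suppose next that $i(x,\lambda)=0$, where $\lambda$ is a minimal measured lamination without closed leaves. Let $F$ be the open subsurface with geodesic boundary that $\lambda$ fills. Almost no geodesic crosses $\lambda$. Consider a geodesic that meets $F$, does not cross $\lambda$, and is not a leaf of $\lambda$. It runs into a spike of a complementary region. The endpoints of the spikes form a countable set containing no endpoint of an axis, so these geodesics form a null set. Thus almost every geodesic meeting $F$ is a leaf of $\lambda$, compare \cite{BIPP}. In particular $i(x,c)=0$ for every boundary curve $c$ of $F$.

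If $F$ is dense in $S$, then $x\in\PML(S)$. If $F$ has two distinct boundary curves, then $x$ lies in a set of the first kind. In the remaining case $F$ is one side of a separating curve, and $x$ lies in a set of the third kind. So $x\in E$ in all cases.

Every measured lamination has a minimal component, so the first assertion follows. The second follows from it, by (\ref{eq:dim}) and (D1).
\end{proof}

\section{Branching along separating curves}\label{sec:branching}

We call a point of $\overline U$ \textbf{singular} if it has no neighborhood in $\overline U$ homeomorphic to a Euclidean space. In this section we fix a separating simple closed curve $c$, whose sides have genera $g_1$ and $g_2$. We construct a ball of dimension $N-3$ of singular points in $Z_c$.

\subsection{Thin necks}\label{sec:necks}

For $j=1,2$, let $X_j$ be a closed Riemann surface of genus $g_j$. Let $q_j$ be a cubic differential on $X_j$ with one double pole and $6g_j-4$ simple zeros. Such differentials exist, as a divisor of degree $6g_j-4\geq 2g_j$ has no base points. They form a stratum of real dimension $16g_j-10$ \cite{BCGGM}. We let $v=(q_1,q_2)$ vary in a small closed ball $D$ in the product of the two strata, so that
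$$\dim D=16g-20=N-3.$$

Near a double pole, the differential is $dw^3$ on the cone $\C/\langle\omega\rangle$. For small $\eps>0$, consider the horizontal segment of length $\eps$ centered at $\mp i\eps/(2\sqrt3)$. It projects to a geodesic loop that cuts off the tip of the cone. The tip is on the left of the loop for the first sign, and on the right for the second. Removing the tip leaves a boundary with one corner, of angle $5\pi/3$.

Fix $h>0$. Remove a tip of the first kind from $X_1$ and a tip of the second kind from $X_2$. Join the two boundaries by the cylinder $(\R/\eps\mathbb Z)\times[0,h]$, with the differential $dw^3$, placing the two corners on one vertical segment. Each corner acquires the angle $8\pi/3$ and becomes a simple zero. We obtain $q^+_{v,\eps}\in\Q$. The same construction applied to $(q_1,-q_2)$ gives $q^-_{v,\eps}\in\Q$. We choose the markings continuously in $(v,\eps)$, with $c$ as the core of the cylinder.

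Now blow up the two poles to circles of length zero, and glue the circles. This gives a copy of $S$ with a degenerate hexagonal metric. Let $\ell^0_v(\gamma)$ be the infimum of the lengths of the loops in the class $\gamma$. It does not change when $q_2$ is replaced by $-q_2$. It is continuous in $v$, because nearby differentials in a stratum are related by piecewise affine maps with small distortion.

\begin{lemma}\label{lem:limit}
As $\eps\to0$, both currents $L_{q^\pm_{v,\eps}}$ converge, uniformly for $v\in D$, to a current $x_v$ with
$$i(x_v,\gamma)=\ell^0_v(\gamma)+2h\,i(c,\gamma).$$
In particular $[x_v]\in\overline U\cap Z_c$.
\end{lemma}

\begin{proof}
A path across the cylinder has length at least $2h$, with equality for a vertical segment. Take a piecewise straight loop that almost realizes $\ell_v^0(\gamma)$. Arcs of the circle have length zero, so after removing bigons the loop crosses $c$ exactly $i(c,\gamma)$ times. It can be rerouted near the tips at a cost $O(\eps)$, plus $2h$ for each crossing. This gives the upper bound.

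For the lower bound, take the flat geodesic of $q^\pm_{v,\eps}$ in the class $\gamma$. The closed cylinder is locally convex, so no component of the geodesic outside the cylinder can be homotoped into it. Each such component must leave a fixed neighborhood of the pole. Hence it has a definite length, and the number of components is bounded. Extend the components to the blown-up poles by segments of length $O(\eps)$, and connect them along the circle. The result is a loop in the class $\gamma$, which shows that
$$\ell^0_v(\gamma)+2h\,i(c,\gamma)\leq \ell_{q^\pm_{v,\eps}}(\gamma)+O(\eps).$$
Both arguments apply along any convergent sequence of parameters $v$, which gives the uniformity.
\end{proof}

\subsection{Period coordinates}

Let $\widehat X_j\to X_j$ be the cyclic triple cover on which $q_j$ has a cube root $\phi$. Let $\tau$ be the deck transformation with $\tau^*\phi=\omega\phi$. All zeros and poles of $q_j$ are branch points. Hence the class $[\phi]$, in the $\omega$-eigenspace of $H^1(\widehat X_j;\C)$, is a local coordinate on the stratum \cite{BCGGM}.

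\begin{lemma}\label{lem:injective}
The map $v\mapsto[x_v]$ is injective on a neighborhood of any given point of $D$.
\end{lemma}

\begin{proof}
Call a polygonal loop in $\widehat X_j$ \emph{steep} if it avoids the branch points and $0<\arg\phi<\pi/3$ on all its edges. On this sector the hexagonal norm equals $\RE(\kappa\phi)$, for a constant $\kappa\neq0$. Let $\widehat\gamma$ be steep, and let $\gamma$ be its projection, which lies in the surface of $q^+_{v,\eps}$ for small $\eps$. We claim that
\begin{equation}\label{eq:steep}
i(x_v,\gamma)=\RE\Big(\kappa\int_{\widehat\gamma}\phi\Big).
\end{equation}

Perturb the vertices so that three leaves pass through each of them, and lift the loop to an infinite path in $\widetilde S$. Continue one of the cube roots along the path. Its imaginary part has constant sign on the tangent vectors. Two leaves of this root that cross the same edge are disjoint: they form supplementary angles with the edge, and the angles of a CAT(0) triangle sum to at most $\pi$. So the half-planes lying ahead of these leaves are nested as we move along the path. The path therefore crosses every leaf at most once, and is a geodesic for the hexagonal distance. Its period has length $\ell_{q^+_{v,\eps}}(\gamma)$, and (\ref{eq:steep}) follows from lemma \ref{lem:limit}.

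Steep loops span $H_1(\widehat X_j;\R)$. Indeed, choose a direction in the open sector in which the straight-line flow is minimal. Take a transversal that is the base of a flow box, and is very short compared with the height of the box. The first return orbits, closed up along the transversal, generate the homology. Each of these loops becomes steep when we replace the closing segment and the passage through the box by one straight segment.

Choose finitely many spanning steep loops. They remain steep for nearby $v$. By (\ref{eq:steep}), the current $x_v$ determines the class $\RE(\kappa[\phi])$. Applying $\tau^*$, it determines $\RE(\kappa\omega[\phi])$, and hence $[\phi]$.

Suppose that $x_v=t\,x_{v'}$, with $v,v'$ close to the given point. Then $t$ is close to $1$, and $[\phi]=t[\phi']$ on both sides of $c$. So $q_j=t^3q_j'$ and $\ell_v^0=t\,\ell^0_{v'}$. Evaluating on a curve that crosses $c$ gives $h=th$. Thus $t=1$ and $v=v'$.
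\end{proof}

\subsection{The relative sign}

\begin{proposition}\label{prop:branching}
Let $W$ be a neighborhood of $[c]$ in $B$. Then $W\cap Z_c$ contains a set of singular points of $\overline U$ that is homeomorphic to a closed ball of dimension $N-3$.
\end{proposition}

\begin{proof}
Choose the center $v_0$ of $D$ so that both classes $[\phi]$ have coefficients in $\mathbb Q(\omega)$. Such points are dense. Then $\widehat X_j$ is a branched cover of a torus $\C/\Lambda$ with $\Lambda\subset\mathbb Q(\omega)$, so all horizontal trajectories that avoid the branch points are closed. By lemma \ref{lem:limit}, we can choose $h$ so large that $[x_{v_0}]$ lies in the interior of $W$.

On each $X_j$ take the three closed trajectories through a generic point. For small $\eps$, flat annuli of fixed width around them survive in the surfaces of $q^\pm_{v_0,\eps}$. Lifting them through one point, we get three pairwise crossing axes $a^j_1,a^j_2,a^j_3$. These axes do not depend on $\eps$ or on the sign. They are atoms of $L_{q^\pm_{v_0,\eps}}$, with masses bounded below, so they are atoms of $x_{v_0}$.

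For each $a^j_k$, choose small open intervals around its two endpoints. Let $V^j_k$ be the set of geodesics with one endpoint in each interval. We take the six intervals with the same index $j$ to be disjoint. The set
$$O=\{x\in B\ |\ x(V^j_k)>0\text{ for all }j,k\}$$
is open and contains $[x_{v_0}]$.

Suppose that $\Psi(q)\in O$. Then $q$ has leaves in each $V^j_k$. By the alternation in lemma \ref{lem:leaves}, all its leaves in $V^j_1$ run in the same direction between the two intervals. Record this direction by a sign $s_j(q)=\pm1$. The sign is locally constant in $q$. Indeed, a long segment of a leaf of $q$ is approximated by segments of leaves of any sufficiently close differential, and then the endpoints of these leaves are close, since leaves are uniform quasi-geodesics. We have $s_j(-q)=-s_j(q)$. By propositions \ref{prop:rigidity} and \ref{prop:flat}, the \textbf{relative sign} $s=s_1s_2$ is a well defined continuous function on $U\cap O$.

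Passing from $q^+_{v_0,\eps}$ to $q^-_{v_0,\eps}$ preserves the closed leaves in $X_1$ and reverses those in $X_2$. So $s$ takes opposite values on these two differentials. Shrink $D$, and take $\eps_0$ small, so that $[x_v]\in W\cap O$ and $\Psi(q^\pm_{v,\eps})\in O$ for all $v\in D$ and $0<\eps\leq\eps_0$. The set $D\times(0,\eps_0]$ is connected, so the two values of $s$ are opposite for all these parameters. Hence $s$ takes both values in every neighborhood of $[x_v]$.

Suppose that $[x_v]$ is not singular. Then it has an open neighborhood $W'\subset O$ in $\overline U$ that is homeomorphic to a Euclidean space. This space has dimension $N$, because it meets $U$. By proposition \ref{prop:exceptional} and (D2), the set $W'\setminus Z=W'\cap U$ is connected. So $s$ is constant on it, a contradiction. All the points $[x_v]$ are therefore singular. After shrinking $D$ once more, lemma \ref{lem:injective} shows that they form a ball of dimension $N-3$.
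\end{proof}

\section{Non-existence of piecewise linear structures}\label{sec:main}

\subsection{The Hilbert length boundary}

By a polyhedron we mean the underlying space of a locally finite simplicial complex.

\begin{theorem}\label{thm:main}
Let $S$ be a closed oriented surface of genus at least two. No point of $\PML(S)$ has a neighborhood in $B=\partial_\G\Tc$ that is homeomorphic to a polyhedron. In particular $B$ is not homeomorphic to a polyhedron.
\end{theorem}

\begin{proof}
Suppose that some point of $\PML(S)$ has such a neighborhood. After subdividing, it has an open neighborhood $W$ in $B$ that is the open star of a vertex. So $W$ is a disjoint union of finitely many open simplices. They have dimension at most $N$, and those of dimension $N$ are open in $B$.

We first show that $\overline U\cap W$ is a union of open simplices. Let $\sigma\subset W$ be an open simplex of dimension $N$. By proposition \ref{prop:flat} and invariance of domain, $U\cap\sigma$ is open and closed in $\sigma\setminus Z$. By proposition \ref{prop:exceptional} and (D2), the set $\sigma\setminus Z$ is connected and dense in $\sigma$. Hence $\sigma$ is either disjoint from $U$ or contained in $\overline U$. The simplices of smaller dimension cannot cover a non-empty open subset of $U$. So $\overline U\cap W$ is the closure in $W$ of a union of simplices of dimension $N$.

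The local topology of a simplicial complex is constant along each open simplex. Therefore the set $\Sigma$ of singular points of $\overline U$ in $W$ is a union of open simplices. By proposition \ref{prop:flat}, $\Sigma\subset Z$.

Let $\sigma\subset\Sigma$ be an open simplex of dimension at least $N-3$, and let $E$ be the set of proposition \ref{prop:exceptional}. Since $\dim E\leq\dim\sigma-2$, any two points of $\sigma\setminus E$ lie in a compact connected set $K\subset\sigma\setminus E$, by (D2). The countably many closed sets $K\cap Z_c$ are pairwise disjoint and cover $K$. By (D3), only one of them is non-empty. So there is a unique curve $c(\sigma)$ such that $Z_{c(\sigma)}$ meets $\sigma\setminus E$.

Now let $c$ be a separating curve with $[c]\in W$. By proposition \ref{prop:branching}, $\Sigma\cap Z_c$ contains a ball of dimension $N-3$. By (D1), this ball is not covered by $E$ and the simplices of dimension less than $N-3$. Hence $c=c(\sigma)$ for some $\sigma$. It follows that $W$ contains only finitely many separating curves.

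But the mapping class group acts minimally on the sphere $\PML(S)$ \cite{FLP}. So every non-empty open subset of this sphere contains infinitely many separating curves. This is a contradiction.
\end{proof}

\begin{corollary}
The family $\G$ contains no injective family. The boundary $B$ has no piecewise linear structure, and it is not homeomorphic to any semi-algebraic set.
\end{corollary}

\begin{proof}
An injective family $\F$ would give a continuous bijection from the compact space $B$ to the polyhedron $\partial_\F\Tc$. Compact semi-algebraic sets are triangulable.
\end{proof}

\subsection{The Weyl chamber length boundary}

Let $\G'$ be the family of all the functions $\lambda_1/\lambda_2$ and $\lambda_2/\lambda_3$, indexed by $\Gamma$. The boundary $\partial_{\G'}\Tc$ is Parreau's boundary \cite{Pa}. Its cone is the closed set of rescaled limits of the vectors $(\log\lambda_1,\log\lambda_2,\log\lambda_3)$. These vectors do distinguish a structure from its dual, so the proof above does not apply. Nevertheless, finitely many curves are still not enough.

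A \textbf{seam} of a pair of pants is a simple arc joining two different boundary components. There are three types of seams.

\begin{lemma}\label{lem:seams}
Let $A$ be a finite set of closed curves in $S$. There is a pair of pants $P\subset S$, with connected complement, such that the geodesic of every curve of $A$ meets $P$ only in seams.
\end{lemma}

\begin{proof}
Fix a pair of pants $P_0$ with geodesic boundary and connected complement. The measured laminations whose intersection numbers with the three boundary curves satisfy the strict triangle inequalities form a non-empty open set. This set contains the attracting lamination $\lambda$ of a pseudo-Anosov class $f$. The lamination $\lambda$ crosses $P_0$ in seams of all three types. Let $\delta>0$ be the least of their three total weights.

Three disjoint seams of different types cut $P_0$ into two hexagons. So a geodesic arc or closed geodesic in $P_0$ that avoids three such seams is itself a seam. Consequently, a closed geodesic that meets $P_0$ in anything other than seams crosses all the seams of $\lambda$ of some type. Its intersection number with $\lambda$ is then at least $\delta$. Since $i(f^k\gamma,\lambda)=i(\gamma,f^{-k}\lambda)\to0$ for every $\gamma$, we can take $P=f^{-k}(P_0)$ with $k$ large.
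\end{proof}

\begin{theorem}\label{thm:weyl}
For every finite set $A\subset\Gamma$, there are two non-proportional points of the cone over $\partial_{\G'}\Tc$ whose vector lengths agree on $A$. In particular $\G'$ contains no injective family.
\end{theorem}

\begin{proof}
Let $P$ be given by lemma \ref{lem:seams}. Tile $\C$ by unit equilateral triangles with a vertex at $0$ and a vertex at $1$. Let $X_1$ be the quotient of $\C$ by the group generated by the rotations of order three about the vertices. It is a sphere, on which $e^{3i\theta}dw^3$ descends to a cubic differential with three double poles and no zeros. Let $X_2$ be a surface of genus $g-2$ carrying a cubic differential with exactly three poles, all double. Scale $X_2$ so that its diameter is $\sqrt\eps$. Join the poles in pairs as in subsection \ref{sec:necks}, by cylinders of circumference and height $\eps$. We get $q_{\theta,\eps}\in\Q$, marked continuously in $\eps$ so that the truncated sphere is $P$.

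Each seam is represented by a side of a triangle. Up to a power of $\omega$, its period is $\pm e^{i\theta}$. A simple essential arc from one boundary component of $P$ to itself is represented by the long diagonal of a rhombus, with period $\pm i\sqrt3\,e^{i\theta}$. In both cases the sign depends only on the oriented arc.

Suppose that $\gamma$ crosses $P$ only in arcs of these two kinds, with periods $z_1,\dots,z_r$. Then it has a representative of flat length $\sum|z_k|+O(\sqrt\eps)$. The boundary curves of $P$ are flat geodesics, and the interior of $P$ contains no zero. So the flat geodesic of $\gamma$ crosses this interior in $r$ straight segments, with periods $z_k+O(\eps)$. The rest of the geodesic must have length $O(\sqrt\eps)$. Apply theorem \ref{thm:LTW} and let $\eps\to0$. The flat length of each fixed curve stays bounded, so along a subsequence we obtain a point $y_\theta$ of the cone, with
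$$y_\theta(\gamma)=\sum_k\mathbf v(z_k)$$
for all $\gamma$ as above.

We have $\mathbf v(\bar z)=\mathbf v(z)$, so a seam contributes the same vector to $y_\theta$ and to $y_{-\theta}$. Hence these two points agree on $A$. Now take a closed curve made of one arc of the second kind and one essential arc in the complement of $P$. For small $\theta\neq0$, the middle entry of its vector is $\pm\sqrt3\sin\theta$. This entry is non-zero and changes sign with $\theta$. So $y_\theta$ and $y_{-\theta}$ span different rays.
\end{proof}

\end{document}
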